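\documentclass[12pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Conventions}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\overline{M}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[The tautological ring of $\CH_{g,n}^{rt}$]
{An elementary proof of Tavakol's theorem on hyperelliptic curves with rational tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tavakol proved that the tautological ring of the moduli space of pointed hyperelliptic
curves with rational tails restricts isomorphically to that of any Fulton-MacPherson fiber,
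and that it has Poincar\'e duality.
We give a short proof based on the equation $y^2=f(x)$.
It uses no Jacobians, motives, representation theory or sequences of blow-ups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This article concerns the moduli space $\CH_{g,n}^{rt}$ of stable $n$-pointed
hyperelliptic curves of genus $g$ with rational tails.
Its fiber over a smooth curve $[X] \in \CH_g$ is the Fulton-MacPherson space $X[n]$.
Tavakol \cite{T} discovered that one such fiber detects every relation among
tautological classes.

His proof has three parts.
Relations on powers of the universal curve are derived from the universal Jacobian.
They are shown to be complete by means of the work of Hanlon and Wales \cite{HW} on Brauer
algebras.
The boundary is then handled by a filtration and a block triangular intersection matrix.
Petersen \cite{P1} has since replaced the third part by an induction over the blow-ups
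that define a wonderful compactification.
The first two parts can be recast in terms of relative motives and symplectic invariant
theory \cite{PTY}.
The recent account of these relations in \cite[Sections 2 and 3]{D} still rests on
\cite{HW} and on the motive of the Jacobian.

We keep Tavakol's generators and his division into three parts, and prove directly that a
tautological class pairing to zero with all others must vanish.
Each part becomes a short argument:

\begin{itemize}
\item
A class on a power of the curve vanishes if it is odd for the hyperelliptic involution in
each variable and symmetric in $2g+1$ variables.
The reason is that, away from the Weierstra{\ss} points, the relevant quotient is a torus.

\item
A counterexample on the smallest possible power is odd in each variable.
If it is chosen as symmetric as possible, a count of transpositions shows that it is
symmetric in more than $2g+1$ variables.

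\item
On the space of curves with rational tails a class is determined by its push-forward to the
power of the curve and its restrictions to the boundary divisors.
Induction on $n$ applies to these restrictions.
\end{itemize}

Besides basic intersection theory and the standard description of the boundary, the only
result needed is Keel's theorem in genus zero.
The sources of the individual ideas are given where they are used.
We obtain \cite[Theorem 0.1]{T}:

\begin{thm}[Tavakol]\label{main}
For every hyperelliptic curve $X$ of genus $g$ and every $n$, restriction to the fiber is an
isomorphism
$$F^*: R^*(\CH_{g,n}^{rt}) \longrightarrow R^*(X[n]).$$
These rings vanish above degree $n$, and the pairing
$R^d \times R^{n-d} \to R^n \cong \QQ$ is perfect for all $0 \leq d \leq n$.
\end{thm}

As in \cite{T}, a result of Petersen and Tommasi turns this into a statement about
monodromy.

\begin{cor}\label{mono}
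Over the complex numbers, the cycle class map identifies $R^*(\CH_{g,n}^{rt})$ with
$H^*(X[n],\QQ)^{\mathrm{Sp}(2g,\QQ)}$.
\end{cor}

The last section explains how to read off generators for the ideal of relations.

\begin{con}
We assume $g \geq 2$.
The ground field is algebraically closed of characteristic different from two, so that there
are $2g+2$ Weierstra{\ss} points, as in \cite{T}.
The symbol $A^*$ denotes the Chow ring with rational coefficients.
\end{con}

\section{Tautological classes on an explicit family of curves}\label{family}

The space $\CH_{g,n}^{rt}$ is smooth and projective over $\CH_g$ of relative dimension $n$.
Contracting the rational tails defines a birational map $p$ to the $n$-fold fiber power of
the universal curve.
On that power we have the relative canonical classes $K_i$ of the factors and the diagonal
classes $d_{i,j}$.
We also write $K_i$ for $p^*K_i$.
For $I \subseteq \{1,\dots,n\}$ with $|I| \geq 2$, let $D_I$ be the boundary divisor whose
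general curve has one rational tail, carrying the markings in $I$.
Then
\begin{equation}\label{diag}
p^*d_{i,j}=\sum_{I \ni i,j} D_I.
\end{equation}

\begin{dfn}
The ring $R^*(\CH_{g,n}^{rt}) \subseteq A^*(\CH_{g,n}^{rt})$ is generated over $\QQ$ by the
classes $K_i$ and $D_I$.
The ring $R^*(X[n]) \subseteq A^*(X[n])$ is generated by their restrictions.
\end{dfn}

By \eqref{diag} these are the rings defined in \cite{T}.
The map $F^*$ is surjective by definition.

We now replace the stack $\CH_g$ by a variety.
Put $t_{2g}=0$ and $t_{2g+1}=1$.
Let $B \subset \mathbb{A}^{2g-1}$ be the open set of those $(t_1,\dots,t_{2g-1})$ for which
$t_1,\dots,t_{2g+1}$ are distinct.
Being open in affine space, it has $A^*(B)=\QQ$.
Let $\CC \to B$ be the family of smooth projective curves with affine equation
$$y^2=f(x):=\prod_{s=1}^{2g+1}(x-t_s).$$
Denote by $w$ its section at infinity and by $\iota$ the involution $y \mapsto -y$.
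We write $\CC^n$ for the fiber power over $B$ and set
$\CC[n]:=\CH_{g,n}^{rt} \times_{\CH_g} B$.
The rings $R^*(\CC^n)$ and $R^*(\CC[n])$ are generated by $K_i,d_{i,j}$ and by $K_i,D_I$
respectively.

The stack of hyperelliptic curves with ordered Weierstra{\ss} points is a finite \'etale
cover of $\CH_g$.
It is also a $\mu_2$-gerbe over $B=M_{0,2g+2}$, of which our family is a section.
Hence $B \to \CH_g$ is finite, \'etale and surjective.
Pull-back along such a map is injective on rational Chow groups, so that
\begin{equation}\label{cover}
R^*(\CH_{g,n}^{rt}) \cong R^*(\CC[n]).
\end{equation}

\begin{dfn}
For $Y$ smooth and projective over $B$, let $\int_Y: A^*(Y) \to A^*(B)=\QQ$ be the
push-forward.
The \emph{radical} of a subalgebra $R \subseteq A^*(Y)$ is the ideal
$$\Big\{ v \in R : \int_Y uv=0 \text{ for all } u \in R \Big\}.$$
\end{dfn}

The number $\int_Y v$ is the degree of the restriction of $v$ to any fiber.
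Our goal is to show that $R^*(\CC[n])$ has zero radical.

\section{The Faber-Pandharipande and Gross-Schoen cycles}

Following \cite[Section 6]{T} we generate $R^*(\CC^n)$ by the classes
$$a_i:=\frac{K_i}{2g-2}, \qquad b_{i,j}=b_{j,i}:=d_{i,j}-a_i-a_j.$$
The relations below are Tavakol's.
The second and the fourth express the vanishing of the Faber-Pandharipande cycle and of the
Gross-Schoen cycle.
For a single hyperelliptic curve the latter goes back to \cite{GS}.
We obtain it by splitting an identity valid on all curves
(compare \cite[Proposition 3.1]{D}) into eigenvectors of the involution.
Let $\iota_i$ be the involution $\iota$ acting on the $i$-th factor of $\CC^n$.

\begin{prop}\label{quad}
The map $\iota_i^*$ changes the sign of $b_{i,j}$ for all $j \neq i$ and fixes the other
generators.
For distinct $i,j,k$ we have
\begin{equation}\label{rel}
a_i^2=0, \quad a_ib_{i,j}=0, \quad b_{i,j}^2=-2g\,a_ia_j, \quad b_{i,j}b_{i,k}=a_ib_{j,k}.
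\end{equation}
\end{prop}

\begin{proof}
The form $dx/y$ has divisor $(2g-2)w$.
So $a_i$ is the class of the locus where the $i$-th point equals $w$, and it is fixed by
$\iota_i^*$.
The divisor of the rational function $x_i-x_j$ gives
$d_{i,j}+\iota_i^*d_{i,j}=2a_i+2a_j$, which says that $\iota_i^*b_{i,j}=-b_{i,j}$.
Generators not involving $i$ are clearly fixed.

We have $a_i^2=0$ because $A^1(B)=0$.
Restricting the diagonal to the section gives $a_id_{i,j}=a_ia_j$, and so $a_ib_{i,j}=0$.
By adjunction $d_{i,j}^2=-K_id_{i,j}=-(2g-2)a_ia_j$.
Therefore $b_{i,j}^2=b_{i,j}d_{i,j}=-2g\,a_ia_j$.

Finally, $b_{i,j}$ and $b_{j,k}$ have the same restriction to the diagonal on which the
points $i$ and $k$ coincide. Thus
$$0=d_{i,k}(b_{i,j}-b_{j,k})
=(b_{i,j}b_{i,k}-a_ib_{j,k})+(a_kb_{i,j}-b_{i,k}b_{j,k}).$$
On the right, $\iota_i^*$ fixes the first bracket and negates the second.
Hence both vanish.
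\end{proof}

Call a monomial in the $a_i$ and $b_{i,j}$ \emph{standard} if no index occurs in it twice.
Each relation in \eqref{rel} either kills a monomial or lowers its number of $b$-factors.
It follows that standard monomials span $R^*(\CC^n)$.

\section{Odd classes and the degree $g+1$ relation}

We say that $v \in A^*(\CC^n)$ is \emph{odd} if $\iota_i^*v=-v$ for all $i$.
The next statement is a form of the known vanishing of the motive
$\mathrm{Sym}^{2g+1}h^1$ of a family of curves.
That vanishing is usually deduced from the Jacobian, by work of Shermenev, Deninger-Murre and
K\"unnemann; see \cite[Section 2]{PTY}.
We prove the statement by computing a quotient.
The same quotient of a power of a hyperelliptic curve is familiar from the study of double
covers of projective space branched along hyperplanes; see \cite{SXZ} and
\cite[Section 4]{XX}.

\begin{prop}\label{torus}
Let $n \geq m:=2g+1$.
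An odd class $v \in A^*(\CC^n)$ which is invariant under permutations of the first $m$
factors is zero.
\end{prop}

\begin{proof}
Let $U \subset \CC$ be the complement of the Weierstra{\ss} sections, given by
$y^2=f(x) \neq 0$.
Put $T=\CC^{n-m}$ and $V=U^m \times_B T$.
The class $v$ is invariant under the group $G$ generated by $S_m$ and the products
$\iota_i\iota_j$ with $i,j \leq m$.
We claim that
$$V/G \cong \mathbb{G}_{\mathrm{m}}^{m} \times T.$$

Consider the functions
$$z=\prod_{i=1}^m y_i, \qquad z_s=\prod_{i=1}^m (x_i-t_s) \quad (1 \leq s \leq m).$$
They satisfy $z^2=\prod_i f(x_i)=z_1 \cdots z_m$.
The coordinate algebra of $V$ over $T$ is free over
$\Lambda=\OO_T[x_1,\dots,x_m,(z_1\cdots z_m)^{-1}]$, with the squarefree monomials in
$y_1,\dots,y_m$ as a basis.
The invariants of the $\iota_i\iota_j$ are therefore $\Lambda \oplus \Lambda z$.
The $z_s$ are affine linear functions of the $m$ elementary symmetric polynomials in the
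$x_i$.
Their linear part is the Vandermonde matrix of $-t_1,\dots,-t_m$, which is invertible on $B$.
So $\Lambda^{S_m}=\OO_T[z_1^{\pm 1},\dots,z_m^{\pm 1}]$.
After eliminating $z_m$, the algebra of $G$-invariants is
$\OO_T[z_1^{\pm 1},\dots,z_{m-1}^{\pm 1},z^{\pm 1}]$.
This proves the claim.

Since $V/G$ is open in $\mathbb{A}^m \times T$, every class on it is pulled back from $T$.
The involution $z \mapsto -z$ induced by $\iota_1$ thus acts trivially on $A^*(V/G)$.
As $v$ is odd, the push-forward of $v|_V$ to $V/G$ is zero.
Push-forward to a finite quotient is injective on invariant classes
\cite[Example 1.7.6]{F}, and so $v|_V=0$.

By localization $v=v_1+\dots+v_m$, where $v_i$ is supported on the locus on which the $i$-th
point is a Weierstra{\ss} point.
This locus is fixed pointwise by $\iota_i$, so $\iota_i^*v_i=v_i$.
We conclude that $2^mv=\prod_{i=1}^m(1-\iota_i^*)\,v=0$.
\end{proof}

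A \emph{matching} is a product of classes $b_{i,j}$ in which each of the indices
$1,\dots,n$ occurs exactly once.

\begin{rem}\label{alpha}
The sum $\alpha_g$ of all matchings on $\CC^{2g+2}$ is odd and symmetric, so it vanishes.
This is the degree $g+1$ relation of \cite{T}.
Its motivic origin was pointed out there by Yin; see also \cite[Section 3.2]{D}.
\end{rem}

\section{Products of the universal curve}

As in \cite[Section 6]{T} and \cite[Section 2.3]{D}, we first reduce the problem to
matchings.
Those papers go on to decompose the space of matchings into irreducible representations.
We use only the identity \eqref{JM} below.
It is a standard one in the theory of Jucys-Murphy elements acting on matchings
(compare \cite{N} and \cite[Section 3]{Z}), and we verify it directly.

\begin{thm}\label{product}
The radical $N_n$ of $R^*(\CC^n)$ is zero.
\end{thm}

\begin{proof}
We use induction on $n$, starting from $R^*(\CC^0)=\QQ$.
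Note that $N_n$ is stable under $S_n$.

\smallskip
\emph{Step 1: Every $v \in N_n$ is odd and is a linear combination of matchings.}
Let $\pi:\CC^n \to \CC^{n-1}$ forget the $i$-th point.
Sorting standard monomials by how the index $i$ occurs, we write any $u \in R^*(\CC^n)$ as
$$u=\pi^*u_0+a_i\,\pi^*u_1+u_2,
\qquad u_0,u_1 \in R^*(\CC^{n-1}), \quad \iota_i^*u_2=-u_2.$$
Since $\pi \circ \iota_i=\pi$, the classes $u_2$ and $a_iu_2$ push forward to zero.
Hence $\pi_*u=u_1$ and $\pi_*(a_iu)=u_0$.
In particular $\pi_*$ preserves tautological classes, and the projection formula gives
\begin{equation}\label{push}
\pi_*N_n \subseteq N_{n-1}=0.
\end{equation}
Applying this to $v$ and $a_iv$ we find $v_0=v_1=0$.
As $i$ is arbitrary, $v$ is odd.
The projector $\prod_i \frac12(1-\iota_i^*)$ fixes $v$ and all matchings, and it kills the
other standard monomials.
So $v$ is a combination of matchings.

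\smallskip
\emph{Step 2: For every $v \in N_n$ and every $i$, the transpositions $(i\,j)$ satisfy}
\begin{equation}\label{eigen}
\sum_{j \neq i}(i\,j)\,v=(2g+1)\,v.
\end{equation}
Define $e_{i,j}(u)=b_{i,j} \cdot \rho^*\rho_*(b_{i,j}u)$, where $\rho$ forgets the points
$i$ and $j$.
Let $M$ be a matching, and write $j'$ for the partner in $M$ of an index $j$.
The relation $b_{i,i'}^2=-2g\,a_ia_{i'}$ gives $e_{i,i'}M=-2gM$.
For $j \neq i,i'$ the last relation in \eqref{rel}, used twice, gives
$$b_{i,j} \cdot b_{i,i'}b_{j,j'}=a_ia_jb_{i',j'}.$$
So $e_{i,j}$ replaces the factor $b_{i,i'}b_{j,j'}$ of $M$ by $b_{i,j}b_{i',j'}$.
In other words $e_{i,j}M=(i\,j')M$.
When $j$ runs over the indices other than $i,i'$, so does $j'$.
Since $(i\,i')M=M$, we get
\begin{equation}\label{JM}
\sum_{j \neq i}e_{i,j}M=\sum_{j \neq i}(i\,j)M-(2g+1)M.
\end{equation}
By Step 1 this identity holds with $v$ in place of $M$.
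Its left side is then zero, by \eqref{push} applied to $b_{i,j}v$.

\smallskip
\emph{Step 3: Conclusion.}
Suppose that $N_n \neq 0$.
Let $k$ be the largest integer with $1 \leq k \leq n$ for which some nonzero $v \in N_n$ is
symmetric in $k$ indices.
We may take these to be $1,\dots,k$.
For each $j>k$, the permutations $1,(1\,j),\dots,(k\,j)$ represent the left cosets of $S_k$
in the symmetric group of $\{1,\dots,k,j\}$.
The element $v+\sum_{i \leq k}(i\,j)v$ of $N_n$ is therefore symmetric in $k+1$ indices.
By maximality it is zero, so
$$\sum_{i \leq k}(i\,j)\,v=-v \qquad \text{for all } j>k.$$
Now add the equations \eqref{eigen} for $i=1,\dots,k$.
The terms with $j \leq k$ contribute $k(k-1)v$ and the others contribute $-(n-k)v$.
Hence
$$k(2g+1)=k(k-1)-(n-k) \leq k(k-1),$$
and $k \geq 2g+2$.
As $v$ is odd, Proposition \ref{torus} gives $v=0$, a contradiction.
\end{proof}

\section{The Fulton-MacPherson compactification}

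In \cite{T} and \cite{P1} the map $p:\CC[n] \to \CC^n$ is factored into blow-ups.
We use instead the following general fact.
It is closely related to Kimura's descent criterion \cite[Theorem 3.1]{Ki} and has a short
direct proof.

\begin{prop}\label{descent}
Let $p:Y \to Z$ be a projective morphism of smooth quasi-projective varieties which is an
isomorphism over a dense open set $Z^\circ$.
Assume that $Y \setminus p^{-1}(Z^\circ)$ is a union of smooth divisors $D_s$.
If a polynomial $v \in A^*(Y)$ in divisor classes restricts to zero on every $D_s$, then
$v=p^*p_*v$.
\end{prop}

\begin{proof}
Let $q_1,q_2$ be the projections of $W=Y \times_Z Y$.
As $Y$ and $Z$ are smooth, $p$ is a local complete intersection morphism.
Its refined Gysin map $p^!:A_*(Y) \to A_*(W)$ commutes with proper push-forward, flat
pull-back and Chern classes \cite[Section 6.6]{F}.
With $\gamma=p^![Y]$ this gives
$$p^*p_*v=q_{2*}(q_1^*v \cap \gamma).$$
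Over $Z^\circ$ the class $\gamma$ agrees with that of the diagonal $\Delta \subseteq W$.
By localization $\gamma=[\Delta]+\sum_s \gamma_s$, where $\gamma_s$ comes from
$q_1^{-1}(D_s)$.
The diagonal contributes $v$ to the formula.
Since $D_s$ is smooth, $A_*(q_1^{-1}(D_s))$ is a module over $A^*(D_s)$
\cite[Chapter 8]{F}, and $q_1^*v$ acts on it as $v|_{D_s}=0$.
So the $\gamma_s$ contribute nothing.
\end{proof}

We recall the standard description of the boundary; see \cite[Chapter XVII]{ACG}.
On $\CC[n]$ we have
$$D_I \cong \CC[r] \times \M_{0,|I|+1}, \qquad r=n-|I|+1<n.$$
The two factors are marked by $I^c \cup \{\bullet\}$ and $I \cup \{\star\}$, where $\bullet$
and $\star$ are the branches of the node.
The class $K_i$ restricts to $K_i \otimes 1$ if $i \notin I$, and to $K_\bullet \otimes 1$
if $i \in I$.
Moreover,
$$D_J|_{D_I}=\begin{cases}
D_J \otimes 1 & \text{if } J \cap I=\emptyset,\\
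D_{(J \setminus I) \cup \{\bullet\}} \otimes 1 & \text{if } J \supsetneq I,\\
1 \otimes D_J & \text{if } J \subsetneq I,\\
-\psi_\bullet \otimes 1-1 \otimes \psi_\star & \text{if } J=I,\\
0 & \text{otherwise.}
\end{cases}$$
Here $\psi$ denotes a cotangent line class, and
$\psi_\bullet=K_\bullet+\sum_{J \ni \bullet}D_J$ is tautological.

By Keel \cite{K}, the ring $A^*(\M_{0,|I|+1})$ is generated by boundary divisors, has a
presentation independent of the ground field, and equals the cohomology ring over
$\mathbb{C}$.
In particular its intersection pairing is perfect.
Let $R_I \subseteq A^*(D_I)$ be the image of
$$R^*(\CC[r]) \otimes A^*(\M_{0,|I|+1}).$$

\begin{prop}\label{boundary}
Restriction to $D_I$ maps $R^*(\CC[n])$ onto $R_I$, and $p_*$ maps $R^*(\CC[n])$ into
$R^*(\CC^n)$.
\end{prop}

\begin{proof}
The restrictions listed above lie in $R_I$, and they include all generators of both tensor
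factors.
This proves the first claim.

For the second we use induction on $n$.
A monomial in the $K_i$ alone is pulled back from $R^*(\CC^n)$, and $p_*p^*$ is the identity.
A monomial divisible by $D_I$ is the push-forward from $D_I$ of a sum of classes
$u \otimes u' \in R_I$.
The restriction of $p$ to $D_I$ is the composition
$$D_I \longrightarrow \CC[r] \stackrel{p}{\longrightarrow} \CC^r
\stackrel{\delta}{\longrightarrow} \CC^n,$$
where $\delta$ embeds $\CC^r$ as the diagonal indexed by $I$.
It sends $u \otimes u'$ to $\deg(u')\,\delta_*p_*u$, and $p_*u$ is tautological by induction.
Fix $i \in I$.
The map $\delta_*$ is the pull-back along the projection forgetting $I \setminus \{i\}$,
followed by multiplication with $\prod_{j \in I \setminus \{i\}}d_{i,j}$.
So it preserves tautological classes.
\end{proof}

\section{The tautological ring of $\CH_{g,n}^{rt}$}

\begin{thm}\label{rt}
The radical of $R^*(\CC[n])$ is zero.
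\end{thm}

\begin{proof}
For $n \leq 1$ we have $\CC[n]=\CC^n$, and Theorem \ref{product} applies.
We proceed by induction on $n$.
Let $v$ be in the radical.

A tensor product of perfect pairings is perfect.
By the induction hypothesis and Keel's theorem, each $R_I$ therefore has zero radical.
For all $u \in R^*(\CC[n])$ we have
$$\int_{D_I}u|_{D_I} \cdot v|_{D_I}=\int_{\CC[n]}D_I\,u\,v=0.$$
By Proposition \ref{boundary} this places $v|_{D_I}$ in the radical of $R_I$, so
$v|_{D_I}=0$.
Proposition \ref{descent}, with $Z^\circ$ the locus of distinct points, now gives
$v=p^*p_*v$.

The class $p_*v$ is tautological by Proposition \ref{boundary}.
Since $p^*$ preserves tautological classes by \eqref{diag}, the projection formula shows that
$p_*v \in N_n$.
Theorem \ref{product} gives $p_*v=0$, and hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curve $X$ is a fiber of $\CC \to B$.
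Under \eqref{cover}, the surjection $F^*$ becomes the restriction from $\CC[n]$ to the
corresponding fiber.
If $F^*v=0$, then $\int_{\CC[n]} uv=\deg F^*(uv)=0$ for every tautological $u$, so $v=0$ by
Theorem \ref{rt}.
Thus $F^*$ is an isomorphism.

The ring is finite dimensional, and $\int_{\CC[n]}$ vanishes outside degree $n$.
Theorem \ref{rt} therefore says that $R^d=0$ for $d>n$, and that
$(u,v) \mapsto \int_{\CC[n]} uv$ is a perfect pairing of $R^d$ with $R^{n-d}$.
The case $d=0$ shows that $\int_{\CC[n]}$ identifies $R^n$ with $\QQ$.
\end{proof}

\section{Tautological cohomology and monodromy}

From now on the ground field is $\mathbb{C}$.
Petersen and Tommasi \cite{PT} showed that, for any smooth projective curve $X$ of genus $g$,
the image of $R^*(X[n])$ in $H^*(X[n],\QQ)$ is the subalgebra of
$\mathrm{Sp}(2g,\QQ)$-invariants.

\begin{proof}[Proof of Corollary \ref{mono}]
By the result just quoted only injectivity remains.
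Suppose that $F^*v$ is homologically trivial.
Then $\deg F^*(uv)=0$ for every tautological $u$, and $v=0$ by Theorem \ref{rt}.
\end{proof}

This injection factors through $H^*(\CH_{g,n}^{rt},\QQ)$.
So the tautological ring also embeds in the cohomology of the moduli space.

\section{Concluding remarks}

Theorem \ref{rt} describes the relations as the polynomials whose products with all
monomials have degree zero on $X[n]$.
Its proof did not require generators for this ideal.
They can be recovered afterwards from two classical results, because the relations may now be
computed in the cohomology of a fiber.

On $X^n$, standard monomials lie in different K\"unneth summands unless they have the same
sets of $a$-indices and of $b$-indices.
Within one summand they are the basic symplectic invariants in a tensor power of $H^1(X)$.
By Weyl's second fundamental theorem \cite[Chapter VI]{W}, the linear relations among these
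are generated by Pfaffians of size $2g+2$, which are the sums $\alpha_g$ of
Remark \ref{alpha}.
So $R^*(\CC^n)$ is presented by \eqref{rel} together with the relations $\alpha_g=0$, one for
each set of $2g+2$ indices, as found in \cite[Section 6]{T}.

Fulton and MacPherson \cite{FM} (see also \cite{P2}) present $H^*(X[n])$ as an algebra over
$H^*(X^n)$ with generators $D_I$.
The relations are \eqref{diag}, the vanishing of $D_ID_J$ when $I$ and $J$ are neither nested
nor disjoint, and the vanishing of $uD_I$ when $u$ restricts to zero on the diagonal indexed
by $I$.
Taking symplectic invariants is exact.
Hence the same relations, with $u$ tautological, present $R^*(\CH_{g,n}^{rt})$ over
$R^*(\CC^n)$.

\end{document}
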